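# Inflationary fixpoints vs. chop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modal iteration calculus MIC and fixpoint logic with chop FLC are two extensions of the modal μ-calculus that define non-regular properties. It is known that FLC cannot be translated into MIC. We settle the converse question. A single inflationary fixpoint distinguishes two countable well-founded trees that agree on all sentences of FLC, and even of the higher-order fixpoint logic HFL. Thus MIC is incomparable with both logics. On finite trees the answer is different: there MIC is strictly contained in FLC. Scalar inflationary fixpoints without parameters translate into FLC over all finite models.

## 1 Introduction

The modal μ-calculus [9] adds least and greatest fixpoints of monotone operators to modal logic. It defines exactly the bisimulation-invariant properties expressible in monadic second-order logic [7]. All these properties are regular, so the calculus cannot compare two unbounded quantities, such as the heights of two subtrees.

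One way past this limit is to give up monotonicity. The *modal iteration calculus* MIC of Dawar, Grädel and Kreutzer [4] iterates arbitrary formulas and accumulates the results. A formula can then observe that one point has entered a set while another has not yet done so. Another way is to keep monotonicity and take fixpoints of functions. Müller-Olm's *fixpoint logic with chop* FLC [14] does this for functions of one set, and the *higher-order fixpoint logic* HFL of Viswanathan and Viswanathan [16] does it at all simple types.

MIC and FLC are surveyed side by side by Kreutzer and Lange [11]. One half of their comparison is known. A fixed MIC sentence can be evaluated in polynomial time [4], while some FLC sentences define EXPTIME-hard problems [12], so FLC is not contained in MIC. To our knowledge the other half has remained open: can MIC be translated into FLC, or at least into HFL? Complexity gives no obstacle. Moreover, over first-order logic inflationary fixpoints do reduce to monotone ones, on finite structures [6] and on arbitrary ones [10].

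We show that no such translation exists. MIC can compare the heights of well-founded trees, as observed in [4]. We prove that HFL cannot, and that a single pair of countable trees defeats all its sentences at once.

This argument needs infinite heights, and our second result shows that this is unavoidable for well-founded models. When all points have finite height, every MIC sentence translates into FLC, however many variables and nested fixpoints it has. This covers finite words, trees and acyclic graphs. The difficulty is that an FLC function has only one argument, whereas a monotone simulation needs several sets together with their complements. We pass stage numbers instead, packed into one set with the help of a colouring of the model. The colouring is itself defined by a recursion that uses its already constructed part as memory.

Several ingredients have precedents. The separation uses logical relations [15] and Lozes's elimination of negation from HFL [13]. Kołodziejski and Klin [8] derive inexpressibility results from the stabilization of formulas on ordinal models, and evaluate approximants of monotone fixpoints by decrementing counters. We use both techniques. Numbers are coded by sets of points in the lower bounds of [2], where the models are built for that purpose. Our translation has to work in the model it is given. We do not decide whether all of MIC translates into FLC over finite models with cycles; Section 6 proves this for a fragment.

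## 2 Preliminaries

**Models.** Fix finite sets of actions and propositions. A model has a set $S$ of points, a relation $\xrightarrow{a}$ for every action $a$, and a subset of $S$ for every proposition $p$. The modalities $\Diamond,\Box$ refer to the union of all the relations, and $\Diamond^*,\Box^*$ to its reflexive transitive closure. The *cone* of $v$ is the set of points reachable from $v$, including $v$. A model has *finite heights* if, for each point $v$, the lengths of paths from $v$ have a finite maximum $\mathrm{ht}(v)$. For $Z\subseteq S$ we write $Z^+=Z$ and $Z^-=S\setminus Z$.

**Modal iteration calculus.** Formulas of MIC are given by

$$\psi::=p\mid x\mid\neg\psi\mid\psi\vee\psi\mid\langle a\rangle\psi\mid \mathsf{ifp}_i(x_1,\dots,x_k).(\psi_1,\dots,\psi_k),$$

with the usual abbreviations. The last construct is an *induction*, and $\psi_j$ is the *body* of $x_j$. Given a valuation of the other variables, its stages are

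$$x_j^0=\emptyset,\qquad x_j^{\xi+1}=x_j^\xi\cup[\![\psi_j]\!](x_1^\xi,\dots,x_k^\xi),$$

with unions at limit ordinals. The eventual value is called stage $\infty$, and the induction denotes $x_i^\infty$. It is *scalar* if $k=1$. We assume that no variable is bound twice. The truth of a formula at $v$ depends only on the cone of $v$ and the valuation there.

**Fixpoint logic with chop.** Formulas of FLC are given by

$$\varphi::=\top\mid\bot\mid p\mid\neg p\mid F\mid\tau\mid\langle a\rangle\mid[a]\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\varphi;\varphi\mid\mu F.\varphi\mid\nu F.\varphi.$$

They denote monotone functions $\mathcal P(S)\to\mathcal P(S)$, ordered pointwise. The first four are constant functions, $\tau$ is the identity, and the *chop* $\varphi;\varphi'$ is the composition $\varphi\circ\varphi'$. A sentence $\varphi$ defines the set $\varphi(S)$. The complement of this set is defined by $\varphi^d;\bot$, where $\varphi^d$ is the De Morgan dual of $\varphi$.

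We usually write formulas as *terms* in one set variable $X$, with $X$ for $\tau$ and $F(t)$ for $F;t$. For example, $\Diamond^*$ is the least solution of $F(X)=X\vee\Diamond F(X)$. By the Bekić principle [1], every component of the least solution of a finite system of such equations is definable in FLC.

**Higher-order fixpoint logic.** Types are $\sigma::=o\mid\sigma\to\sigma$. The type $o$ denotes $\mathcal P(S)$, and an arrow type denotes the complete lattice of monotone functions. Formulas of HFL are the well-typed expressions

$$e::=\top\mid\bot\mid p\mid\neg p\mid x\mid e\vee e\mid e\wedge e\mid\langle a\rangle e\mid[a]e\mid\lambda x.e\mid e\,e\mid\mu x.e\mid\nu x.e.$$

Connectives and modalities act at type $o$, and fixpoints at any type. A sentence is a closed formula of type $o$. The original logic also has negation and non-monotone function types, but each of its sentences is equivalent to one of the above form [13]. FLC embeds into HFL, and all three logics are invariant under bisimulation [4, 16].

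## 3 MIC vs. HFL

In this section there are three actions $a,b,c$, and propositions play no role. Let $\mathcal O$ be the model on the set $\omega_1$ of countable ordinals whose only edges are $\xi\xrightarrow{a}\zeta$ for $\zeta<\xi$. For $0<\alpha,\beta<\omega_1$, the model $\mathcal O(\alpha,\beta)$ extends $\mathcal O$ by a root $\rho$ with edges

$$\rho\xrightarrow{b}\xi\quad(\xi<\alpha),\qquad\qquad\rho\xrightarrow{c}\xi\quad(\xi<\beta).$$

**Example 1.** Consider the MIC sentence

$$\psi_<\;=\;\mathsf{ifp}\ y.\ \big([b]\bot\wedge[c]\bot\wedge[a]y\big)\vee\big([b]y\wedge\langle c\rangle\neg y\big).$$

At an ordinal only the first disjunct can hold, so the ordinals in stage $\xi$ are exactly those below $\xi$. At the root only the second disjunct can hold, and it holds at stage $\xi$ iff $\alpha\le\xi<\beta$. Hence the root of $\mathcal O(\alpha,\beta)$ satisfies $\psi_<$ iff $\alpha<\beta$.

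**Theorem 2.** *There are two countable well-founded trees that satisfy the same HFL sentences and are distinguished by $\psi_<$. In particular, $\psi_<$ is not equivalent to any sentence of HFL or FLC.*

The proof rests on the following lemma.

**Lemma 3.** *There is an ordinal $0<\gamma<\omega_1$ such that the roots of all models $\mathcal O(\alpha,\beta)$ with $\alpha,\beta\ge\gamma$ satisfy the same HFL sentences.*

*Proof.* Only countably many subsets of $\mathcal O$ are definable in HFL. We take $\gamma$ above the least element of each such set and of its complement, whenever these exist. It remains to show that the root can inspect $\mathcal O$ only through definable sets. This needs an argument, because the approximants of a fixpoint need not be definable: those of $\mu x.[a]x$ separate all countable ordinals. The argument is given in Appendix A. ∎

For Theorem 2, unravel $\mathcal O(\gamma,\gamma+1)$ and $\mathcal O(\gamma,\gamma)$ from their roots. Both trees are countable and well-founded. Example 1 and Lemma 3 apply to them by bisimulation invariance.

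## 4 Counters in FLC

We now show how the single argument of an FLC function can hold several numbers. Fix a formula $\theta(y)$ of basic modal logic, possibly with negation. Fix also $d\ge1$ and put $m=2d+2$. The results of this section hold in all models, and the formulas we construct do not depend on the model.

### 4.1 Stages as memory

Let $P_0\subseteq P_1\subseteq\cdots$ be the finite stages of $\mathsf{ifp}\ y.\theta$. Define the *levels* $L_t$ and the *colours* $E_r$ by

$$L_t=P_{t+1}\setminus P_t,\qquad E_r=\bigcup_{j\in\mathbb N}L_{mj+r}\quad(0\le r<m).$$

The levels $L_{mj},\dots,L_{mj+m-1}$ form *block* $j$.

If the cone of $v$ misses $L_t$, then $P_t$ and $P_{t+1}$ agree on it, so it misses all later levels too. Hence the levels reachable from $v$ form an initial segment. Let $b(v)\in\mathbb N\cup\{\infty\}$ be the number of blocks all of whose levels are reachable from $v$.

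**Definition 4.** For $0\le i\le d$, *register* $i$ is the set $R_i=E_{2i}\cup E_{2i+1}$. Put

$$K^i_n=(E_{2i}\cap P_{mn})\cup L_{mn+2i+1}\quad(n\in\mathbb N),\qquad K^i_\infty=E_{2i}.$$

A set $X$ *stores $n$ in register $i$* if $X\cap R_i=K^i_n$.

Thus $X$ contains the level $L_{mj+2i}$ when $j<n$, and the level $L_{mj+2i+1}$ when $j=n$. It misses the other levels of the register. The registers are disjoint, so for $Y\subseteq R_i$ the term

$$X[i:=Y]\;=\;Y\vee\Big(X\wedge\bigvee_{i'\ne i}(E_{2i'}\vee E_{2i'+1})\Big)$$

overwrites register $i$ and preserves the others. For now we treat the colours as given constants.

Let $\theta^+$ and $\theta^-$ be the negation normal forms of $\theta$ and $\neg\theta$, viewed as monotone functions of the two arguments $y$ and $\neg y$. For a pair of terms $\mathbf A=(A^+,A^-)$, put $P^\pm_0[\mathbf A]=A^\pm$ and

$$
\begin{aligned}
P^+_{s+1}[\mathbf A]&=P^+_s[\mathbf A]\vee\theta^+(P^+_s[\mathbf A],P^-_s[\mathbf A]),& L_s[\mathbf A]&=P^+_{s+1}[\mathbf A]\wedge P^-_s[\mathbf A],\\
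P^-_{s+1}[\mathbf A]&=P^-_s[\mathbf A]\wedge\theta^-(P^+_s[\mathbf A],P^-_s[\mathbf A]),& \overline L_s[\mathbf A]&=P^-_{s+1}[\mathbf A]\vee P^+_s[\mathbf A].
\end{aligned}
$$

Write $\mathbf P_j=(P^+_{mj},P^-_{mj})$, so that $\mathbf P_0=(\bot,\top)$. When $\mathbf A$ has the value $\mathbf P_j$, the terms $P_s^\pm[\mathbf A]$, $L_s[\mathbf A]$ and $\overline L_s[\mathbf A]$ denote $P^\pm_{mj+s}$, $L_{mj+s}$ and its complement. The term

$$K^i[\mathbf A]=(E_{2i}\wedge A^+)\vee L_{2i+1}[\mathbf A]$$

then denotes $K^i_j$. Two more terms compare $j$ with the content of a register:

$$
\begin{aligned}
\mathsf{go}_i[\mathbf A]&=\Diamond^*L_{m-1}[\mathbf A]\ \wedge\ \Diamond^*(X\wedge L_{2i}[\mathbf A]),\\
\mathsf{stop}_i[\mathbf A]&=\Box^*\overline L_{m-1}[\mathbf A]\ \vee\ \Diamond^*(X\wedge L_{2i+1}[\mathbf A]).
\end{aligned}
$$

**Lemma 5.** *Let $X$ store $n\in\mathbb N\cup\{\infty\}$ in register $i$, let $c=\min(n,b(v))$, and let $j\in\mathbb N$. Then $\mathsf{go}_i[\mathbf P_j]$ holds at $v$ iff $j<c$. If $j\le c$, then $\mathsf{stop}_i[\mathbf P_j]$ holds at $v$ iff $j=c$.*

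*Proof.* If $j\ge b(v)$, then $v$ does not reach $L_{mj+m-1}$, so $\mathsf{go}$ is false and $\mathsf{stop}$ is true. If $j<b(v)$, then $v$ reaches every level of block $j$. In that case $\mathsf{go}$ holds iff $j<n$, and $\mathsf{stop}$ holds iff $j=n$. ∎

### 4.2 Definability of the registers

**Theorem 6.** *The colours $E_0,\dots,E_{m-1}$ are definable by FLC sentences. Moreover, there are closed FLC formulas $\mathsf{Read}^+_0,\mathsf{Read}^-_0$ such that*

$$\mathsf{Read}^\pm_0(X)=P^\pm_{m(n+1)}$$

*whenever $X$ stores $n\in\mathbb N$ in register $0$.*

*Proof.* To read a register, we count upwards in a second one until $\mathsf{stop}$ holds. Each step reads the second register, which holds a smaller number. Reading $n$ needs the colours only on blocks $0,\dots,n$, and its result determines the colours on block $n+1$. The colours can therefore be obtained as a least fixpoint. Appendix B has the equations and the full proof. ∎

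Write $\mathbf{Read}_0(X)$ for the pair $(\mathsf{Read}^+_0(X),\mathsf{Read}^-_0(X))$. With it we can quantify over blocks. Given a term $t[\mathbf A]$, let $\mathsf{It}$ be the least solution of

$$\mathsf{It}(X)=t[\mathbf{Read}_0(X)]\ \vee\ \mathsf{It}\big(X[0:=K^0[\mathbf{Read}_0(X)]]\big),$$

and define the term

$$\exists\mathbf A.\,t\;=\;t[\mathbf P_0]\ \vee\ \mathsf{It}\big(X[0:=K^0[\mathbf P_0]]\big).$$

To evaluate it, put $X_0=X$, $X_1=X[0:=K^0[\mathbf P_0]]$, and $X_{j+1}=X_j[0:=K^0[\mathbf{Read}_0(X_j)]]$ for $j\ge1$. By induction, $X_{j+1}$ stores $j$ in register $0$, and so $\mathbf{Read}_0(X_{j+1})=\mathbf P_{j+1}$. Unfolding $\mathsf{It}$ gives

$$(\exists\mathbf A.\,t)(X)=\bigcup_{j\in\mathbb N}t[\mathbf P_j](X_j),\tag{1}$$

where each $X_j$ agrees with $X$ on registers $1,\dots,d$.

## 5 From MIC to FLC

### 5.1 The translation

**Theorem 7.** *From every MIC sentence one can compute an FLC sentence that is equivalent to it on all models with finite heights.*

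A point can read only numbers up to a fraction of its height. The next lemma shows that this is enough, up to a constant factor.

**Lemma 8.** *Consider an induction with at most $k$ variables, under any valuation. At a point of height at most $h$, all stages from $k(h+1)$ on agree.*

*Proof.* We use induction on $h$. Let $\mathrm{ht}(v)\le h$. The other points in the cone of $v$ have height below $h$, so they do not change after stage $kh$. The point $v$ enters at most $k$ sets. Hence for some $t$ with $kh\le t\le kh+k$, stages $t$ and $t+1$ agree on the whole cone of $v$. All later stages then agree with them there. ∎

Fix a MIC sentence whose inductions have at most $k\ge1$ variables and are nested to depth at most $d\ge1$. Apply Section 4 with this $d$ and $\theta=\Box y$. Then $L_t$ is the set of points of height $t$, and $\mathrm{ht}(v)+1\le m(b(v)+1)$. Put $N=km$. By Lemma 8,

$$\text{all stages from }N(b(v)+1)\text{ on agree at }v.\tag{2}$$

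We write each stage number $t\in\mathbb N\cup\{\infty\}$ as a pair $(n,r)$:

- a number $t<N$ as $(0,t)$;
- a number $t\ge N$ as the unique $(n,r)$ with $t=Nn+r$ and $N\le r<2N$;
- $\infty$ as $(\infty,N)$.

The component $n$ is kept in a register, and $r$ in the name of a function.

Consider a subformula occurrence enclosed by inductions $I_1,\dots,I_e$, listed from the outside. A vector $\bar t=(t_1,\dots,t_e)$ determines a valuation $\eta_{\bar t}$: the variables of $I_j$ take stage $t_j$ of $I_j$, computed under $\eta_{(t_1,\dots,t_{j-1})}$. We say that $(X,\bar r)$ *represents* $\bar t$ if each $t_j$ is written as $(n_j,r_j)$ and $X$ stores $n_j$ in register $j$.

To decrement register $j\ge1$, we use the following term. Here $G_0,G_1$ are formulas and $\mathbf A'=(P^+_m[\mathbf A],P^-_m[\mathbf A])$.

$$
\begin{aligned}
\mathsf{Down}_j[G_0,G_1]={}&\big(\mathsf{stop}_j[\mathbf P_0]\wedge G_0(X[j:=K^j[\mathbf P_0]])\big)\\
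&\vee\ \exists\mathbf A.\,\big(\mathsf{go}_j[\mathbf A]\wedge\mathsf{stop}_j[\mathbf A']\wedge G_1(X[j:=K^j[\mathbf A]])\big).
\end{aligned}
$$

The translation has unknown functions $V^+_{x,\bar r}$ and $V^-_{x,\bar r}$ for each variable $x$ bound at depth $j$ and each $\bar r\in\{0,\dots,2N-1\}^j$. For a subformula $\psi$ enclosed by $e$ inductions, and $\bar r$ of length $e$, define terms $T^\pm_{\psi,\bar r}$ as follows.

- $T^+_{p,\bar r}=p$, $\ T^-_{p,\bar r}=\neg p$, and $T^\pm_{\neg\psi,\bar r}=T^\mp_{\psi,\bar r}$.
- $T^+$ commutes with $\vee$ and $\langle a\rangle$, while $T^-$ turns them into $\wedge$ and $[a]$.
- If $x$ is bound at depth $j$, then $T^\pm_{x,\bar r}=V^\pm_{x,(r_1,\dots,r_j)}(X)$.
- If $\psi=\mathsf{ifp}_i\,\bar x.\bar\psi$, then $T^\pm_{\psi,\bar r}=V^\pm_{x_i,(\bar r,N)}\big(X[e+1:=E_{2(e+1)}]\big)$.

For a variable $x$ with body $\psi_x$, the next stage is described by

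$$U^+_{x,\bar r}=V^+_{x,\bar r}(X)\vee T^+_{\psi_x,\bar r},\qquad U^-_{x,\bar r}=V^-_{x,\bar r}(X)\wedge T^-_{\psi_x,\bar r}.$$

For $x$ bound at depth $j$ and $\bar r$ of length $j-1$, the equations are

$$
\begin{aligned}
V^+_{x,(\bar r,0)}(X)&=\bot,\qquad V^-_{x,(\bar r,0)}(X)=\top,\\
V^\pm_{x,(\bar r,r)}(X)&=U^\pm_{x,(\bar r,r-1)}\qquad\text{for }r\notin\{0,N\},\\
V^\pm_{x,(\bar r,N)}(X)&=\mathsf{Down}_j\big[U^\pm_{x,(\bar r,N-1)},\ U^\pm_{x,(\bar r,2N-1)}\big].
\end{aligned}\tag{3}
$$

This system is finite, so its least solution is definable in FLC. The translation of the given sentence is its term $T^+$, with this solution substituted for the unknowns. Appendix C proves that it is correct.

### 5.2 Strictness of the inclusion

The following is a version of the counting arguments of [4, 5]. We include it for completeness.

**Proposition 9.** *Over finite trees, FLC is strictly more expressive than MIC.*

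*Proof.* For nonempty $W,W'\subseteq\{a,b\}^h$, let $\mathcal T(W,W')$ have a root with two $c$-successors. One is the root of the prefix tree of $W$, where $p$ is false everywhere. The other is the root of the prefix tree of $W'$, where $p$ is true everywhere. Put $g_a=(p\wedge\langle a\rangle)\vee(\neg p\wedge[a])$, and define $g_b$ likewise. The sentence

$$\big(\nu F.\ \langle c\rangle\wedge(F;g_a)\wedge(F;g_b)\big);p$$

says that every word is absent from the first prefix tree or present in the second. So it holds iff $W\subseteq W'$.

Suppose that a MIC sentence is equivalent to it. Let the *profile* of a prefix tree list the truth values at its root of all subformulas, under all $\eta_{\bar t}$ with entries at most $k(h+2)$. By Lemma 8, every induction in $\mathcal T(W,W')$ is complete at that stage. Induction on subformulas and stages shows that the two profiles determine the truth values at the root.

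A profile has polynomially many bits in $h$, while there are $2^{2^h}-1$ sets $W$. For large $h$, two different sets therefore give the same profile of the first tree. Name them $W,W'$ so that $W'\not\subseteq W$. The MIC sentence does not distinguish $\mathcal T(W,W)$ from $\mathcal T(W',W)$, a contradiction. ∎

## 6 Finite models with cycles

Theorem 6 does not assume that the model is acyclic, so it also gives a translation over all finite models. Call an induction *parameter-free* if it has no free variables.

**Theorem 10.** *Every MIC sentence whose inductions are all scalar and parameter-free is equivalent, over finite models, to an FLC sentence.*

*Proof.* The properties definable in FLC are closed under Boolean operations and modalities, so it suffices to translate inductions, starting from the innermost ones. In $\mathsf{ifp}\ y.\psi$, replace the maximal inductions inside $\psi$ by fresh propositions. This leaves a modal formula $\theta(y)$. On a finite model its inflationary fixpoint is $E_0\cup\dots\cup E_{m-1}$, which Theorem 6 defines in FLC. Finally, replace each fresh proposition by $\varphi;\top$ and its negation by $\varphi^d;\bot$, where $\varphi$ translates the induction it stands for. ∎

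This fragment contains $\psi_<$. It also defines the set of points that survive repeated public announcement of a modal formula [3], since the deleted points form a scalar induction.

For simultaneous inductions, and for nested inductions with parameters, we have no translation over finite models with cycles. The levels of different variables may overlap, and heights are no longer available to supply disjoint registers. This case remains open.

## A Proof of Lemma 3

Let $\mathcal D_\sigma$ be the set of denotations in $\mathcal O$ of closed formulas of type $\sigma$. We identify an ordinal with the set of its predecessors. Since $\mathcal D_o$ is countable, there is $0<\gamma<\omega_1$ such that for every $D\in\mathcal D_o$,

$$D\ne\emptyset\ \Rightarrow\ D\cap\gamma\ne\emptyset,\qquad\qquad\gamma\subseteq D\ \Rightarrow\ D=\omega_1.\tag{4}$$

Let $\mathcal M=\mathcal O(\alpha,\beta)$ and $\mathcal M'=\mathcal O(\alpha',\beta')$, with all four ordinals at least $\gamma$. By symmetry, it suffices to show that a sentence true at the root of $\mathcal M$ is true at the root of $\mathcal M'$.

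**Comparison on the ordinals.** For any two of the models $\mathcal M,\mathcal O,\mathcal M'$, define a relation $\sqsubseteq$ between their values of the same type. At type $o$, let $X\sqsubseteq Y$ iff $X\cap\omega_1\subseteq Y$. At an arrow type, let $f\sqsubseteq g$ iff $x\sqsubseteq y$ implies $fx\sqsubseteq gy$. This relation has three properties.

1. If $x_0\le x\sqsubseteq y\le y_0$, then $x_0\sqsubseteq y_0$.
2. If $x_i\sqsubseteq y_i$ for all $i$, then $\bigvee_i x_i\sqsubseteq\bigvee_i y_i$ and $\bigwedge_i x_i\sqsubseteq\bigwedge_i y_i$.
3. Under valuations related by $\sqsubseteq$, the denotations of any formula are related by $\sqsubseteq$.

The first two follow by induction on types, as joins and meets are pointwise. The third follows by induction on formulas. For modalities, an ordinal has the same successors in all three models, and they are ordinals. For fixpoints, property 2 and transfinite induction relate the approximants with equal indices. The other cases are immediate.

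**Comparison at the root.** We define a relation $\trianglelefteq$ between values in $\mathcal M$ and $\mathcal M'$, together with a notion of *good triple*, by induction on types.

- At type $o$, let $X\trianglelefteq X'$ iff $\rho\in X$ implies $\rho\in X'$.
- A triple $(x,u,x')$ of type $\sigma$ is good iff $u\in\mathcal D_\sigma$, $\ x\sqsubseteq u\sqsubseteq x'$, and $x\trianglelefteq x'$.
- At type $\sigma\to\sigma'$, let $f\trianglelefteq f'$ iff $fx\trianglelefteq f'x'$ for every good triple $(x,u,x')$ of type $\sigma$.

By induction on types, $\{x: x\trianglelefteq x'\}$ is closed under all joins, and $\{x': x\trianglelefteq x'\}$ is closed under all meets. This includes the empty join and the empty meet.

**Claim.** Let $\eta,\delta,\eta'$ be valuations in $\mathcal M,\mathcal O,\mathcal M'$ that assign a good triple to each free variable of $e$. Then $([\![e]\!]_\eta,[\![e]\!]_\delta,[\![e]\!]_{\eta'})$ is good.

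The middle component is definable, since the free variables can be replaced by closed formulas. The conditions on $\sqsubseteq$ hold by property 3. We prove the condition on $\trianglelefteq$ by induction on $e$.

*Constants, variables, $\vee$ and $\wedge$* are immediate.

*Application and abstraction.* For $e_1e_2$, the induction hypothesis gives a good triple for $e_2$, and the relation $\trianglelefteq$ for $e_1$ applies to it. For $\lambda x.e_1$, extend the valuations by an arbitrary good triple and apply the induction hypothesis to $e_1$.

*Modalities.* Both roots falsify $\langle a\rangle e_1$ and satisfy $[a]e_1$. For the action $b$, let $(X,D,X')$ be the good triple of $e_1$.

- If $\rho\in\langle b\rangle X$, then $X$ contains an ordinal, so $D\neq\emptyset$. By (4), $D$ meets $\gamma$. Since $D\subseteq X'$ and $\gamma\le\alpha'$, we get $\rho\in\langle b\rangle X'$.
- If $\rho\in[b]X$, then $\gamma\subseteq\alpha\subseteq D$. By (4), $\omega_1=D\subseteq X'$, so $\rho\in[b]X'$.

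The action $c$ is treated in the same way.

*Least fixpoints.* Let $(z,u,z')$ be the three denotations of $\mu x.e_1$. We already know that $u$ is definable and $z\sqsubseteq u\sqsubseteq z'$. We keep $u$ and $z'$ fixed and approximate only $z$, by

$$z_\xi=\bigvee_{\zeta<\xi}[\![e_1]\!]_{\eta[x\mapsto z_\zeta]}.$$

We show $z_\xi\trianglelefteq z'$ by induction on $\xi$. Let $\zeta<\xi$. Since $z_\zeta\le z$, property 1 gives $z_\zeta\sqsubseteq u$, so $(z_\zeta,u,z')$ is good. The induction hypothesis for $e_1$ yields

$$[\![e_1]\!]_{\eta[x\mapsto z_\zeta]}\ \trianglelefteq\ [\![e_1]\!]_{\eta'[x\mapsto z']}=z'.$$

Taking the join over $\zeta$ gives $z_\xi\trianglelefteq z'$. For large $\xi$ we have $z_\xi=z$.

*Greatest fixpoints.* Here we keep $z$ and $u$ fixed and approximate $z'$ from above by $z'_\xi$. As $z'\le z'_\zeta$, we have $u\sqsubseteq z'_\zeta$. If $z\trianglelefteq z'_\zeta$ for all $\zeta<\xi$, then each $(z,u,z'_\zeta)$ is good, and so

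$$z=[\![e_1]\!]_{\eta[x\mapsto z]}\ \trianglelefteq\ [\![e_1]\!]_{\eta'[x\mapsto z'_\zeta]}.$$

Taking the meet gives $z\trianglelefteq z'_\xi$, and eventually $z\trianglelefteq z'$.

This proves the claim. For a sentence, it is the required implication. ∎

## B Proof of Theorem 6

In all terms of Section 4, replace the constants $E_r$ by unknown sets $\widehat E_r$. The meaning of "stores" is unchanged and refers to the true colours. For $i\in\{0,1\}$, abbreviate

$$
\mathsf{Step}^\pm_i[\mathbf A]=\big(\mathsf{stop}_i[\mathbf A]\wedge P^\pm_m[\mathbf A]\big)\vee\Big(\mathsf{go}_i[\mathbf A]\wedge\mathsf{Loop}^\pm_i\big(X[1-i:=K^{1-i}[\mathbf A]]\big)\Big).
$$

Given $\widehat E$, take the least solution of

$$\mathsf{Read}^\pm_i(X)=\mathsf{Step}^\pm_i[\mathbf P_0],\qquad\mathsf{Loop}^\pm_i(X)=\mathsf{Step}^\pm_i[\mathbf{Read}_{1-i}(X)].$$

Call $\widehat E$ *correct up to $n$* if, for all $r<m$,

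$$\bigcup_{j\le n}L_{mj+r}\subseteq\widehat E_r\subseteq E_r.$$

In that case $K^i[\mathbf P_j]=K^i_j$ for $j\le n$. Writing this set into register $i$ makes that register store $j$. It also preserves any number at most $n$ stored in another register, because the code of that number lies in blocks $0,\dots,n$. Lemma 5 remains valid, since $\mathsf{go}$ and $\mathsf{stop}$ do not mention the colours.

**Lemma 11.** *Let $\widehat E$ be correct up to $n\in\mathbb N$, and let $X$ store $n$ in register $i\in\{0,1\}$. Then $\mathbf{Read}_i(X)=\mathbf P_{n+1}$.*

*Proof.* We use strong induction on $n$, for both registers together. Fix a point $v$ and let $c=\min(n,b(v))$. We show for $j=c,c-1,\dots,0$ that every $X$ storing $n$ in register $i$ satisfies

$$v\in\mathsf{Step}^\pm_i[\mathbf P_j](X)\iff v\in P^\pm_{m(n+1)}.\tag{5}$$

The case $j=0$ gives the lemma.

For $j=c$, Lemma 5 says that $\mathsf{stop}$ holds at $v$ and $\mathsf{go}$ does not. The left side of (5) is therefore equivalent to $v\in P^\pm_{m(c+1)}$. If $c=n$, we are done. Otherwise $c=b(v)$, so $v$ lies in no level $L_t$ with $t\ge m(c+1)$. Then $P_{m(c+1)}$ and $P_{m(n+1)}$ agree at $v$.

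For $j<c$, $\mathsf{go}$ holds and $\mathsf{stop}$ does not. The left side is equivalent to $v\in\mathsf{Loop}^\pm_i(X')$, where $X'$ stores $n$ in register $i$ and $j$ in register $1-i$. Since $j<n$, the outer induction hypothesis gives $\mathbf{Read}_{1-i}(X')=\mathbf P_{j+1}$. Thus $\mathsf{Loop}^\pm_i(X')=\mathsf{Step}^\pm_i[\mathbf P_{j+1}](X')$, and (5) for $j+1$ applies. ∎

Now define

$$\Psi_r(\widehat E)=\big(\exists\mathbf A.\,L_r[\mathbf A]\big)(\bot)\qquad(0\le r<m),$$

where the quantifier uses the function $\mathbf{Read}_0$ obtained from $\widehat E$. The operator $\Psi$ is monotone. Its least fixpoint $E^*$ is definable in FLC: write $F_r(\top)$ for $\widehat E_r$ and solve the equations $F_r(X)=\Psi_r$. We show that $E^*=E$.

The true colours are correct up to every $n$. By Lemma 11, the calculation (1) is valid for them and gives $\Psi(E)=E$. Hence $E^*_r\subseteq E_r$ for all $r$.

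Conversely, we prove by induction that $E^*$ is correct up to every $n$. The disjunct $L_r[\mathbf P_0]$ of $\Psi_r$ gives the case $n=0$. Suppose that $E^*$ is correct up to $n$, and compute the sets $X_j$ of Section 4.2 using $E^*$. Repeated use of Lemma 11 shows that $X_1,\dots,X_{n+1}$ store $0,\dots,n$ in register $0$, and that $\mathbf{Read}_0(X_{n+1})=\mathbf P_{n+1}$. Therefore

$$L_{m(n+1)+r}=L_r[\mathbf P_{n+1}]\subseteq\Psi_r(E^*)=E^*_r,$$

and $E^*$ is correct up to $n+1$.

So $E^*=E$, and the colours are definable. Substituting their definitions into $\mathsf{Read}^\pm_0$ and applying Lemma 11 gives the second assertion of the theorem. ∎

## C Proof of Theorem 7

Fix a model with finite heights and the least solution of (3).

We first evaluate $\mathsf{Down}$. Let $X$ store $n\in\mathbb N\cup\{\infty\}$ in register $j\ge1$. Fix $v$ and put $c=\min(n,b(v))$, which is finite. By Lemma 5, the guard $\mathsf{stop}_j[\mathbf P_0]$ holds at $v$ iff $c=0$. The guard $\mathsf{go}_j[\mathbf P_l]\wedge\mathsf{stop}_j[\mathbf P_{l+1}]$ holds at $v$ iff $l+1=c$. By (1),

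$$v\in\mathsf{Down}_j[G_0,G_1](X)\iff\begin{cases}v\in G_0(X')&\text{if }c=0,\\ v\in G_1(X')&\text{if }c>0,\end{cases}\tag{6}$$

for a set $X'$ that stores $\max(c-1,0)$ in register $j$ and agrees with $X$ on registers $1,\dots,j-1$.

For nested inductions $I_1,\dots,I_e$, call a vector $\bar t=(t_1,\dots,t_e)$ *faithful* if

$$V^\pm_{x,\bar r}(X)=\eta_{\bar t}(x)^\pm$$

for every $j\le e$, every variable $x$ of $I_j$, and every $(X,\bar r)$ representing $(t_1,\dots,t_j)$.

**Claim.** Let $\psi$ be a subformula enclosed by $I_1,\dots,I_e$. If $\bar t$ is faithful and $(X,\bar r)$ represents it, then

$$T^\pm_{\psi,\bar r}(X)=\big([\![\psi]\!]_{\eta_{\bar t}}\big)^\pm.$$

We use induction on $\psi$. The case of a variable is the definition of faithfulness. Propositions, connectives and modalities are immediate. So let $\psi$ be an induction $I_{e+1}$. Its term evaluates the output variable at a representation of $(\bar t,\infty)$. It therefore suffices to prove that $(\bar t,t)$ is faithful for all $t\in\mathbb N\cup\{\infty\}$, which we do by induction on $t$.

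Let $x$ be a variable of $I_{e+1}$, and write $x^s$ for its stage $s$ under $\eta_{\bar t}$. Suppose that $s<t$ and that $(X',\bar r')$ represents $(\bar t,s)$. This vector is faithful, so the claim applies to the body of $x$ and gives

$$U^\pm_{x,\bar r'}(X')=(x^{s+1})^\pm.\tag{7}$$

Now let $(X,(\bar r,r))$ represent $(\bar t,t)$, with $t$ written as $(n,r)$. We must show that $V^\pm_{x,(\bar r,r)}(X)=(x^t)^\pm$. There are three cases.

- If $r=0$, then $t=0$, and the first line of (3) gives the correct values.

- If $r\notin\{0,N\}$, then $t$ is finite and $t-1$ is written as $(n,r-1)$. Apply the second line of (3), and (7) with $s=t-1$.

- If $r=N$, then $t=N(n+1)$, or $t=n=\infty$. Fix $v$, and put $c=\min(n,b(v))$ and $s=N(c+1)-1$. Then $s<t$. The number $s$ is written as $(0,N-1)$ if $c=0$, and as $(c-1,2N-1)$ otherwise. These are the two cases of (6) for the third line of (3). By (7),
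$$v\in V^\pm_{x,(\bar r,N)}(X)\iff v\in\big(x^{N(c+1)}\big)^\pm.$$
If $c=n$, then $N(c+1)=t$. Otherwise $c=b(v)<n$, and stages $N(c+1)$ and $t$ agree at $v$ by (2).

This proves the claim. The empty vector is faithful and is represented by every set, so the claim for the whole sentence is Theorem 7. ∎
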